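\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\sK}{\mathsf K}
\newcommand{\bb}{\mathsf b}
\newcommand{\rr}{\mathsf r}
\newcommand{\zz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Ent}{Ent}
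\DeclareMathOperator{\dg}{dg}

\begin{document}
\title{Default Clustering in Large Pools: Exact Tail Asymptotics and Unbounded Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a heterogeneous pool of $N$ names whose default intensities interact through contagion and a systematic factor, and strengthen the large deviations theorem of Spiliopoulos and Sowers in two ways. First, we replace boundedness of the parameters by the condition that the contagion sensitivities have tail $o(x^{-1/2})$, and show that $O(x^{-1/2})$ is not enough. Under a first moment condition we cover every rate at which the systematic noise may vanish. Second, for bounded pools with positive initial intensities and an analytic factor, we find the probability of a large loss up to a factor $1+o(1)$, at every loss level and with no assumption on the most likely paths. For a generic pool the prefactor is an explicit constant times $N^{-1/2}$. In general its order is $N^{r-1/2}(\log N)^{\mathsf m}$, and an example with two types has order $N^{-1/4}$.
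\end{abstract}

\maketitle

\section{Introduction}

The holder of a large pool of loans needs to know how likely it is that an unusually large fraction of them fail. Defaults cluster because the names share exposure to the economy, and because each failure weakens the survivors. The model of Giesecke, Spiliopoulos and Sowers \cite{GSS} contains both mechanisms. Its typical behavior and fluctuations are described in \cite{GSS,SSG}.

Spiliopoulos and Sowers \cite[Theorem 3.10]{SS} obtained a large deviations principle (LDP) for the default rate $L^N_T$ of this model. They assume that all parameters are bounded and that the variance scale $\delta_N$ of the systematic noise satisfies $N\delta_N\to c\in(0,\infty)$. To our knowledge this is still the strongest result on the tail of the model. It determines probabilities up to a factor $e^{o(N)}$.

An LDP for contagion without diffusive intensities is proved in \cite{DT}. Budhiraja and Conroy \cite{BC} identify the three regimes $c=0$, $0<c<\infty$ and $c=\infty$ for interacting diffusions with Lipschitz coefficients, a class that does not contain the present model. Exact asymptotics in the sense of Bahadur and Rao \cite{BR} are known for static portfolios with conditionally independent defaults \cite{DDD,DVC}. Laplace's method for smooth functionals of independent variables, including degenerate maxima, is developed in \cite{Bo,BB}, and on Wiener space in \cite{KS}. We follow its general plan. The additional difficulties here are that the interaction kernel is discontinuous, the names are not identically distributed, and the event of interest is a lattice constraint.

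We prove two theorems. Theorem \ref{T:LDP} is an LDP for unbounded pools. The finite pools need only converge weakly, and the only tail condition concerns the limiting law of the sensitivities. This condition is weaker than a moment of order $1/2$ for the contagion sensitivity, and it is sharp. With a first moment, the theorem covers all $c\in[0,\infty]$.

Theorem \ref{T:exact}, the main result, gives $\BP\{L^N_T=\ell\}$ and $\BP\{L^N_T\ge\ell\}$ with relative error $o(1)$. One would like the Bahadur--Rao order $N^{-1/2}e^{-NI(\ell)}$ to hold always. We show that at each level it holds for an open dense set of pools, and that it can fail. The formula that we prove is valid in all cases, even when the most likely paths are degenerate or infinite in number.

Section \ref{S:model} describes the model and Section \ref{S:results} states the results. Section \ref{S:examples} contains the examples that show their sharpness. The proofs occupy Sections \ref{S:LDP} and \ref{S:exact}, and Section \ref{S:conclusion} says what remains open.

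\section{Model and assumptions}\label{S:model}

A type is a vector $p=(\alpha,\bar\lambda,\sigma,\beta^C,\beta^S,\lambda_\circ)$ in $\PP=\R_+^4\times\R\times\R_+$. The pool of size $N$ has types $p_1,\dots,p_N$, which may depend on $N$. As in \cite{SS},
\begin{equation}\label{E:model}
\begin{gathered}
d\lambda^n_t=-\alpha_n(\lambda^n_t-\bar\lambda_n)\,dt+\sigma_n\sqrt{\lambda^n_t}\,dW^n_t+\beta^C_n\,dL^N_t+\beta^S_n\lambda^n_t\,dY^N_t,\qquad \lambda^n_0=\lambda_{\circ,n},\\
\tau_n=\inf\Big\{t:\int_0^t\lambda^n_s\,ds\ge e_n\Big\},\qquad L^N_t=\frac1N\sum_{n=1}^N1_{\{\tau_n\le t\}}.
\end{gathered}
\end{equation}
The Brownian motions $W^n$, the standard exponential variables $e_n$ and the factor $Y^N$ are independent. The factor is a continuous semimartingale starting at $0$. In \cite{SS} it is $\eps_N(X-X_0)$ for a diffusion $X$.

Fix $T<\infty$ and record every $\tau_n>T$ as an isolated point $\star$, regarded as later than $T$. Let $\TT=[0,T]\cup\{\star\}$, let $m$ be Lebesgue measure plus a unit mass at $\star$, and let $\chi=1_{[0,T]}$. Put
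\[
U_N=\frac1N\sum_n\delta_{p_n},\qquad \nu^N=\frac1N\sum_n\delta_{(p_n,\tau_n)}.
\]
For a measure $\nu$ on $\PP\times\TT$, we write $\bar\nu$ for its time marginal, $\nu_p$ for its conditional law given $p$, and $\nu(a)=\int a\,d\nu$. Thus $L^N_T=\nu^N(\chi)$. Measures carry the weak topology, and $C_0$ is the space of continuous paths on $[0,T]$ starting at $0$.

\begin{assumption}\label{A:pool}
$U_N$ converges weakly to a probability measure $U$ such that
\begin{enumerate}
\item[(i)] $U\{\lambda_\circ+\alpha\bar\lambda>0\}>0$;
\item[(ii)] $U\{\beta^Ce^{M|\beta^S|}>x\}=o(x^{-1/2})$ as $x\to\infty$, for every $M$.
\end{enumerate}
\end{assumption}

Condition (i) says that some names can default without contagion. It is needed for bounded pools too; see Example \ref{X:dormant}.

\begin{assumption}\label{A:factor}
For some $\delta_N\to0$, the pair $(Y^N,\langle Y^N\rangle)$ satisfies an LDP in $C_0^2$ with speed $1/\delta_N$. Its rate function is good, equals $J(\psi)$ at $(\psi,0)$, and is infinite at other points. The function $J$ has exactly one zero.
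\end{assumption}

The hypotheses on $X$ in \cite{SS} imply this with $\delta_N=\eps_N^{2\zeta}$. Indeed, they give the LDP for $Y^N$ \cite[Section 5.3]{SS}, and $\langle Y^N\rangle_T=O(\delta_N)$ as long as $Y^N$ stays bounded.

\section{Problem formulation and main results}\label{S:results}

\subsection{Preliminary computations}

An \emph{environment} is a pair $\omega=(y,\mathsf q)\in C_0^2$ with $\mathsf q$ nondecreasing. We identify $\psi$ with $(\psi,0)$. Given $p$ and $\omega$, let $\mathcal E(t)=\exp(-\alpha t+\beta^Sy_t-\frac12(\beta^S)^2\mathsf q_t)$. The Riccati equation
\[
\theta_p(s,t)=\int_s^t\frac{\mathcal E(r)}{\mathcal E(s)}\Big(1-\frac{\sigma^2}2\theta_p(r,t)^2\Big)dr,\qquad 0\le s\le t\le T,
\]
has a unique solution, which is nonnegative, and
\begin{equation}\label{E:k}
k_p(s,t):=\partial_t\theta_p(s,t)=\frac{\mathcal E(t)}{\mathcal E(s)}\exp\Big(-\sigma^2\int_s^t\theta_p(r,t)\,dr\Big).
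\end{equation}
For a finite measure $\varphi$ on $\TT$ define the hazard and the cumulative hazard
\[
h_p(t;\varphi)=\lambda_\circ k_p(0,t)+\int_{[0,t)}k_p(s,t)\big(\alpha\bar\lambda\,ds+\beta^C\varphi(ds)\big),\qquad \Gamma_p(t;\varphi)=\int_0^th_p(s;\varphi)\,ds.
\]
Set $h_p(\star)=1$, $\Gamma_p(\star)=\Gamma_p(T)$ and $f_p=h_pe^{-\Gamma_p}$. Then $\mu^p_{\varphi,\omega}=f_p\,m$ is a probability measure on $\TT$.

The functions $\theta$ and $k$ are jointly continuous in $(p,\omega,s,t)$, and $\theta(t,t)=0$. Hence $\Gamma$ converges uniformly whenever $(p,\varphi,\omega)$ converges. So does $h$, if the limiting $\varphi$ has no atoms in $[0,T]$.

The next lemma is the affine computation of \cite{SS}, carried out for a semimartingale factor.

\begin{lemma}\label{L:density}
Given $(Y^N,\langle Y^N\rangle)=\omega$, the law $\BP^\omega$ of $(\tau_n)$ has density $\prod_nf_{p_n}(t_n;\varphi)$ with respect to $m^{\otimes N}$, where $\varphi=\frac1N\sum_n\delta_{t_n}$.
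\end{lemma}

\begin{proof}
Given $Y^N$ and the $W^n$, the defaults form a point process in which a surviving name has intensity $\lambda^n_{t-}$. Its density is
$\prod_n(\lambda^n_{t_n-})^{\chi(t_n)}\exp(-\int_0^{t_n\wedge T}\lambda^n_s\,ds)$,
where each $\lambda^n$ is driven by the deterministic loss measure $\varphi$. Given $Y^N$ alone, these factors are independent. By It\^o's formula, the equation for $\lambda/\mathcal E$ contains no $dY^N$ term, and
\[
\exp\Big(-\theta(s,t)\lambda_s-\int_{(s,t]}\theta(r,t)\big(\alpha\bar\lambda\,dr+\beta^C\varphi(dr)\big)-\int_0^s\lambda_r\,dr\Big),\qquad s\le t,
\]
is conditionally a bounded martingale. Thus $\exp(-\int_0^t\lambda_r\,dr)$ has conditional mean $e^{-\Gamma(t)}$. Now differentiate in $t$, noting that the atom of $\varphi$ at $t_n$ does not affect the $n$th factor.
\end{proof}

With $H$ denoting relative entropy, put
\[
\II_\omega(\nu)=\int H(\nu_p\,|\,\mu^p_{\bar\nu,\omega})\,U(dp)=H\big(\nu\,\big|\,U(dp)\mu^p_{\bar\nu,\omega}(dt)\big)
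\]
if $\nu$ has first marginal $U$, and $\II_\omega(\nu)=\infty$ otherwise. The second expression shows that $\II$ is jointly lower semicontinuous in $(\nu,\omega)$.

\subsection{Large deviations principle for unbounded pools}

\begin{theorem}\label{T:LDP}
Let Assumption \ref{A:pool} hold.
\begin{enumerate}
\item[(a)] If $\omega_N\to\omega$, then $\nu^N$ satisfies the LDP under $\BP^{\omega_N}$ with speed $N$ and good rate function $\II_\omega$.
\item[(b)] Let Assumption \ref{A:factor} hold and $N\delta_N\to c\in[0,\infty)$. Then $(\nu^N,Y^N)$ satisfies the LDP with speed $N$ and good rate function $\II_\psi(\nu)+J(\psi)/c$, where $0/0=0$. In particular, $L^N_T$ satisfies the LDP with rate function
\begin{equation}\label{E:I}
I(\ell)=\inf\{\II_\psi(\nu)+J(\psi)/c:\ \nu(\chi)=\ell\}.
\end{equation}
\item[(c)] Let Assumption \ref{A:factor} hold, $N\delta_N\to\infty$, and $\int\beta^Ce^{M|\beta^S|}dU<\infty$ for all $M$. Then $\II_\psi$ has a unique zero $\nu[\psi]$, and $(\nu^N,Y^N)$ satisfies the LDP with speed $1/\delta_N$. The rate function is good, and equals $J(\psi)$ if $\nu=\nu[\psi]$ and $\infty$ otherwise.
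\end{enumerate}
\end{theorem}

The function \eqref{E:I} is the rate function of \cite[Theorem 3.10]{SS}. The map from $\nu$ to $t\mapsto\bar\nu[0,t]$ is continuous at every point of finite rate. So each part also gives an LDP for the whole path $L^N$ in the Skorokhod space.

\subsection{Main result: exact asymptotics}

\begin{assumption}\label{A:exact}
All types lie in a compact box $\KK\subset\PP\cap\{\lambda_\circ>0\}$ with nonempty interior, and $U_N\to U$. The factor solves
\[
dY^N_t=b(Y^N_t)\,dt+\sqrt{c_N/N}\,\kappa(Y^N_t)\,dV_t,\qquad Y^N_0=0,
\]
where $V$ is a Brownian motion, $b$ and $\kappa>0$ are Lipschitz and real analytic, and $c_N\to c\in[0,\infty)$.
\end{assumption}

This covers all the numerical examples of \cite{SS}. Let $\HH\subset C_0$ be the Cameron--Martin space. For $w\in\HH$, let $\dot\psi=b(\psi)+\sqrt c\,\kappa(\psi)\dot w$ with $\psi(0)=0$, and put
\[
S(\nu,w)=\II_\psi(\nu)+\tfrac12\|w\|_\HH^2.
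\]
We collect the data in $\vt=(\ell,\sqrt c,U)$, a point of the Banach space $\R^2\times C^1(\KK)^*$. For probability measures on $\KK$, convergence in this norm is weak convergence. Let $I(\vt)$ be the minimum of $S$ subject to $\nu(\chi)=\ell$, and let $\MM$ be the set of minimizers. The function $S$ has a single zero, and the corresponding level $\bar\ell$ is the typical loss.

The tangent space at $z=(\nu,w)\in\MM$ is
\[
\mathbb T=\{(a,u)\in L^2(\nu)\times\HH:\ \nu_p(a)=0\text{ for $U$-a.e. }p,\ \nu(a\chi)=0\}.
\]
We shall see that the second variation of $S$ along $((1+\eps a)\nu,w+\eps u)$ is given by an operator $1-\BB\ge0$ on $\mathbb T$, with $\BB$ Hilbert--Schmidt. We call $z$ \emph{nondegenerate} if $1-\BB$ is invertible. We call $\vt$ \emph{regular} if $\MM$ consists of one nondegenerate point.

\begin{theorem}\label{T:exact}
Let Assumption \ref{A:exact} hold. Let $N\ell_N$ be integers with $\ell_N\to\ell\in(0,1)$, and put $\vt_N=(\ell_N,\sqrt{c_N},U_N)$.
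\begin{enumerate}
\item[(a)] There are a bounded open set $D$ in some $\R^d$, a continuous function $A>0$ on $\bar D$, and a function $F$ that is real analytic near $\bar D\times\{\vt\}$, such that $\min_DF(\cdot,\vt_N)=I(\vt_N)$ for large $N$ and
\begin{equation}\label{E:main}
\BP\{L^N_T=\ell_N\}\sim\frac1{\sqrt N}\Big(\frac N{2\pi}\Big)^{d/2}\int_DA(x)\,e^{-NF(x,\vt_N)}\,dx.
\end{equation}
These objects do not depend on the sequence $\vt_N\to\vt$. If $\ell>\bar\ell$, then $\partial_\ell F>0$, and \eqref{E:main} holds for $\BP\{L^N_T\ge\ell_N\}$ with $A(x)$ replaced by $A(x)/(1-e^{-\partial_\ell F(x,\vt)})$.
\item[(b)] If $\vt$ is regular, then, with the constant $A$ of \eqref{E:A},
\[
\BP\{L^N_T=\ell_N\}\sim\frac A{\sqrt N}\,e^{-NI(\vt_N)},\qquad
\BP\{L^N_T\ge\ell_N\}\sim\frac{A\,e^{-NI(\vt_N)}}{(1-e^{-\partial_\ell I(\vt)})\sqrt N}\quad\text{if }\ell>\bar\ell.
\]
\item[(c)] For every $\vt$ there are a rational $r\ge0$ and an integer $\mathsf m\ge0$ such that, if $N(\vt_N-\vt)$ is bounded,
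\[
\BP\{L^N_T=\ell_N\}\asymp N^{r-1/2}(\log N)^{\mathsf m}e^{-NI(\vt)}.
\]
The ratio of the two sides converges if $N(\vt_N-\vt)$ does. The same is true of $\BP\{L^N_T\ge\ell_N\}$ if $\ell>\bar\ell$. If all minimizers are nondegenerate, then $r=\mathsf m=0$. Otherwise $r\ge1/4$.
\item[(d)] The set of regular $\vt$ is open and contains every $\vt$ with $\ell=\bar\ell$. For each $\ell$ and $c$, the probability measures $U$ on $\KK$ for which $\vt$ is regular are dense.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. Part (c) applies, for instance, when $c_N=c$, $\ell_N=\lceil N\ell\rceil/N$, and the pool has finitely many types in proportions that are fixed up to rounding.

\section{Examples showing sharpness}\label{S:examples}

\begin{example}[The tail $O(x^{-1/2})$ is not enough]
Let $\beta^C_n=(N/n)^2$, $\lambda_{\circ,1}=N^2$ and $\lambda_{\circ,n}=1$ for $n\ge2$, with all other parameters zero. Then $U\{\beta^C>x\}=x^{-1/2}$ for $x\ge1$, and $I(0)=T$. After $j$ defaults, where $1\le j\le\eps N$, the survivors have total intensity at least
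\[
N-j+\frac jN\sum_{n>j}\frac{N^2}{n^2}\ge N-j+jN\Big(\frac1{j+1}-\frac1{N+1}\Big)\ge\Big(\frac32-2\eps\Big)N.
\]
The first default occurs by time $\eps$, except with probability at most $e^{-\eps N^2}$. Comparison with a Poisson process gives
\[
\lim_{\eps\to0}\limsup_N\frac1N\log\BP\{L^N_T\le\eps\}\le-\frac{3T}2<-I(0).
\]
So the lower bound in Theorem \ref{T:LDP} fails.
\end{example}

\begin{example}[Condition (i) cannot be dropped]\label{X:dormant}
Let every name have $\beta^C=1$ and all other parameters zero. Then $L^N\equiv0$. But $\bar\nu(dt)=\ell\,dt/T$ on $[0,T]$ gives $h(t)=\ell t/T$ and has finite entropy, so $I(\ell)<\infty$ for $\ell>0$. A condition such as (i) is therefore also implicit in \cite{SS}.
\end{example}

\begin{example}[The prefactor $N^{-1/4}$]
Let $T=1$ and $Y^N=\sqrt{2\pi^2/N}\,V$. Let $\lambda_\circ=1/2$ and $\alpha=\bar\lambda=\sigma=\beta^C=0$. Give $\lfloor N/2\rfloor$ names $\beta^S=1$ and the others $\beta^S=-1$. Then $\bar\ell=1-e^{-1/2}$. We claim that for $\ell=2\bar\ell$,
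\begin{equation}\label{E:quarter}
\BP\{L^N_1\ge\ell\}\asymp N^{-1/4}e^{-NI(\ell)}.
\end{equation}

Define $\eta$ by $1-e^{-\eta}=k:=\sqrt e/2$, and let $u(y)=\eta+\log(1-k\exp(-e^y/2))$. The function
\[
\frac k{u'(y)}=2(1-k)e^{-y}+\sum_{i\ge0}\frac{e^{iy}}{2^i(i+1)!}
\]
is convex and has derivative zero at $0$. Hence $0<u'\le u'(0)=1/2$. Its odd part is $\sum_{i\ge2}(\sinh iy-i\sinh y)/(2^i(i+1)!)$. So $\Delta(s)=u(0)-\frac12(u(s)+u(-s))$ is positive for $s\ne0$ and has exact order $s^4$ at $0$.

Let $\nu^\psi$ have first marginal $U$ and conditional laws proportional to $e^{\eta\chi}\mu^p_{0,\psi}$. The normalizing constants are $e^{u(y_\pm)}$, where $y_\pm=\log\int_0^1e^{\pm\psi}dt$, and $\nu^0(\chi)=\ell$. If $\psi=s+\sum_{i\ge1}a_i\cos i\pi t$ and $\nu(\chi)=\ell$, then
\[
S(\nu,w)=H(\nu|\nu^\psi)+\eta\ell-\tfrac12\big(u(y_+)+u(y_-)\big)+\tfrac18\sum i^2a_i^2.
\]
The first Lebedev--Milin inequality \cite[Section 5.1]{Du} gives $y_\pm\le\pm s+\frac14\sum ia_i^2$. Therefore
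\begin{equation}\label{E:LM}
S(\nu,w)-S(\nu^0,0)\ge H(\nu|\nu^\psi)+\Delta(s)+\tfrac18\sum_{i\ge2}(i^2-i)a_i^2.
\end{equation}
Since $\psi(0)=0$, we have $a_1=-s-\sum_{i\ge2}a_i$. So $(\nu^0,0)$ is the only minimizer. By Pinsker's inequality, the right side of \eqref{E:LM} is at least a multiple of $(\|\nu-\nu^0\|_{TV}+\|w\|_\infty)^4$ for small $w$.

By \eqref{E:LM}, a null vector of the second variation must be tangent to the curve $\psi=\eps(1-\cos\pi t)$, $\nu=\nu^\psi$. This direction lies in $\mathbb T$ by symmetry. It is null because $u''(0)=0$ and $y_\pm=\pm\eps+\eps^2/4+O(\eps^4)$.

By Lemma \ref{L:reduce} below, the Hessian of $F$ thus has a one-dimensional kernel. By the definition \eqref{E:F}, $F-I$ grows at least like the fourth power of the distance from its zero. The splitting lemma then makes it $x_1^4+x_2^2+\dots+x_d^2$ in suitable coordinates, and Theorem \ref{T:exact} gives \eqref{E:quarter}.
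\end{example}

\section{Proof of the large deviations principle}\label{S:LDP}

We first prove Theorem \ref{T:LDP}(a). Since $\{U_N\}$ is tight and $\TT$ is compact, all $\nu^N$ lie in one compact set. It therefore suffices to prove local bounds at measures $\nu$ with first marginal $U$.

\subsection{Large deviations upper bound}

We use a threshold construction in the manner of Sellke \cite{Se}. Take independent standard exponentials $e'_n$ and solve
\[
\tau_n=\inf\{t\le T:\Gamma_{p_n}(t;\bar\nu^N)\ge e'_n\},\qquad\inf\emptyset=\star,
\]
one default at a time, in the environment $\omega_N$. The result has the density of Lemma \ref{L:density}. The measures $\varrho^N=\frac1N\sum\delta_{(p_n,e'_n)}$ satisfy the large deviations upper bound with the good rate function $H(\cdot\,|\,U\times\mathrm{Exp})$. This follows from Sanov's theorem for independent, non-identically distributed variables \cite[Theorem 3.5]{DG}.

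Let $\mathcal F_j$ be the closure of the set of values of $\varrho^N$, $N\ge j$, for which $\nu^N$ is within distance $1/j$ of $\nu$. By goodness, the infimum of the rate over $\mathcal F_j$ increases to its infimum over $\bigcap_j\mathcal F_j$.

Let $\varrho\in\bigcap_j\mathcal F_j$ have finite rate. Along some sequence of realizations, $\varrho^N\to\varrho$ and $\nu^N\to\nu$. The cumulative hazards converge uniformly, locally in $p$. So their first passage times converge continuously at $(p,e)$, unless $e$ is $0$, $\Gamma_p(T;\bar\nu)$, or the level of a flat piece of $\Gamma_p(\cdot;\bar\nu)$. The exceptional set has countable sections and is therefore $\varrho$-null.

It follows that $\nu$ is the image of $\varrho$ under the limiting first passage map. The same map sends $U\times\mathrm{Exp}$ to $U(dp)\mu^p_{\bar\nu,\omega}(dt)$. Relative entropy decreases under maps, so $H(\varrho\,|\,U\times\mathrm{Exp})\ge\II_\omega(\nu)$. This is the local upper bound.

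\subsection{Large deviations lower bound}

We shall prescribe the defaults of names with types in a compact set and let the others evolve freely. Fix $\nu$ with $\II_\omega(\nu)<\infty$. Write $\omega_N=(y_N,\mathsf q_N)$, and let $M=2\sup_N\|y_N\|_\infty$ and $\bb(p)=\beta^Ce^{M|\beta^S|}$. By \eqref{E:k}, $\beta^Ck_p\le\bb(p)$.

Discarding some defaults lowers the hazard of the others. We first show that the cost of this is small.

\begin{lemma}\label{L:thin}
For $E\subset\PP\times[0,T]$, let $\varphi_E$ be the time marginal of $\nu|_E$, and let $\eps=\nu(\chi)-\nu(E)$. Then
\[
\int_E\log\frac{h_p(t;\bar\nu)}{h_p(t;\varphi_E)}\,d\nu\to0\qquad\text{as }\eps\to0.
\]
\end{lemma}

\begin{proof}
Let $\mathsf M(t)=\sup_{s<t}(\bar\nu-\varphi_E)[s,t]/\varphi_E[s,t]$, with $0/0=0$. Every finite family of intervals has a subfamily with the same union and overlap at most two. This gives the maximal inequality $\varphi_E\{\mathsf M>x\}\le2\eps/x$.

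By \eqref{E:k}, $k_p(s,t)$ is $e^{-\beta^Sy_s}$ times a nondecreasing function of $s$. The latter is a mixture of indicators of intervals $[s,t]$. With $h^0=h_p(t;0)$, the ratio of hazards is therefore at most $1+\min(\bb/h^0,e^{M|\beta^S|}\mathsf M)$. Its logarithm is at most
\[
\log\big(1+\min(\bb/h^0,\sqrt\eps\,e^{M|\beta^S|})\big)+\log(1+\mathsf M/\sqrt\eps).
\]
The second term has integral over $E$ at most $\int_0^\infty\min(1,2\sqrt\eps/x)(1+x)^{-1}dx$, which tends to $0$.

The first term tends to $0$ pointwise, so it remains to dominate it. It is at most $\log2$ where $h^0\ge\bb$. Elsewhere $h=h_p(t;\bar\nu)\le2\bb$, and hence
\[
|\beta^S|\le\log^+(\bb e^{|\beta^S|})+\log^+(2/h).
\]
The first summand is integrable by Assumption \ref{A:pool}(ii). The second is $\nu$-integrable by the entropy inequality, because $\int_0^T\max(1,2/h)\,d\mu^p_{\bar\nu,\omega}\le1+2T$.
\end{proof}

Let $\sK\subset\PP$ be compact, and let $\rho'\ge0$ be a function on $\PP\times[0,T]$ with $\int\rho'(p,t)\,dt\le1$. Extend $\rho'(p,\cdot)$ to a probability density on $\TT$. Put
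\[
\varphi'(dt)=\chi(t)\int_\sK\rho'(p,t)\,U(dp)\,dt,\qquad \mathcal C_\sK(\rho')=\int_\sK H\big(\rho'(p,\cdot)m\,\big|\,\mu^p_{\varphi',\omega}\big)\,U(dp).
\]
Let $\rho$ be the density of $\nu$ with respect to $U\times m$.

\begin{lemma}\label{L:approx}
For every $\eps>0$ there are $\sK$ and a continuous, compactly supported $\rho'$ as above such that $h(\cdot;\varphi')>0$ on its support, $\mathcal C_\sK(\rho')\le\II_\omega(\nu)+\eps$, and
\[
U(\sK^c)\Big(1+\int_\sK\bb\,dU\Big)+\int_\sK\int_0^T|\rho'-\rho|\,dt\,dU\le\eps.
\]
\end{lemma}

\begin{proof}
By Assumption \ref{A:pool}(ii) there are compact sets $\sK_j\subset\{\bb\le j\}$ with $U(\sK_j^c)=o(j^{-1/2})$. They satisfy $\int_{\sK_j}\bb\,dU\le\int_0^jU\{\bb>x\}\,dx=o(j^{1/2})$. The product of these two quantities tends to zero.

On $\{t\le T\}$, the measure $\nu$ is carried by the relatively open set $O=\{\lambda_\circ+\alpha\bar\lambda+\beta^C>0\}\times(0,T]$. Exhaust $O\cap\{p\in\sK_j\}$, up to a $\nu$-null set, by compact sets $E$ on which $\rho$ is bounded. By dominated convergence, the entropy over $\sK_j$ of $\rho1_E$ relative to $\mu^p_{\bar\nu,\omega}$ tends to that of $\rho$, which is at most $\II_\omega(\nu)$. Replacing $\bar\nu$ by $\varphi_E$ decreases $\Gamma$, and its effect on $\log h$ is bounded by Lemma \ref{L:thin}. So for large $j$ and $E$, the pair $\sK=\sK_j$, $\rho1_E$ satisfies both inequalities with $\eps/2$.

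Choose $t_0>0$ with $E\subset\{t>t_0\}$. By Assumption \ref{A:pool}(i), there is a continuous subprobability density $\rho_0$, compactly supported in $\{\lambda_\circ+\alpha\bar\lambda>0\}\times(0,t_0)$, with $\int_\sK\int\rho_0\,dt\,dU>0$. Pass to $(1-s)\rho1_E+s\rho_0$. On $E$ the new hazard is at least $1-s$ times the old one, and on the support of $\rho_0$ it is bounded below. So the cost increases by at most $o(1)$ as $s\to0$.

Fix a small $s$. The contribution of $s\rho_0$ keeps the hazard bounded below on compact subsets of $O\cap\{t\ge t_0\}$. Approximate $\rho1_E$, boundedly and almost everywhere, by continuous subprobability densities supported in one such subset. The cost converges by dominated convergence.
\end{proof}

Take $\sK$ and $\rho'$ from the lemma. Let $\mathcal N$ be the set of names whose type is within distance $r_N$ of $\sK$, where $r_N\to0$ so slowly that $\frac1N\sum_{n\in\mathcal N}\delta_{p_n}\to U|_\sK$. Define a law $\BQ$ under which the $\tau_n$, $n\in\mathcal N$, are independent with densities $\rho'(p_n,\cdot)$, while the other names keep their hazards $h_{p_n}(t;\bar\nu^N)$. For a neighborhood $\OO$ of $\nu$, Lemma \ref{L:density} gives
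\[
\BP^{\omega_N}\{\nu^N\in\OO\}\ge\BE_\BQ\Big[1_{\{\nu^N\in\OO\}}\prod_{n\in\mathcal N}\frac{f_{p_n}(\tau_n;\bar\nu^N)}{\rho'(p_n,\tau_n)}\Big].
\]
Under $\BQ$, the measure $\varphi^N=\frac1N\sum_{n\in\mathcal N}\chi(\tau_n)\delta_{\tau_n}$ tends to $\varphi'$ in probability. If $\eps$ is small, then $\BQ\{\nu^N\in\OO\}\to1$. Moreover
\[
h_p(\cdot;\bar\nu^N)\ge h_p(\cdot;\varphi^N),\qquad \Gamma_p(\cdot;\bar\nu^N)\le\Gamma_p(\cdot;\varphi^N)+T\bb(p)(1-|\mathcal N|/N).
\]
By the continuity of $h$ and $\Gamma$ and the law of large numbers,
\[
\liminf_N\frac1N\log\BP^{\omega_N}\{\nu^N\in\OO\}\ge-\mathcal C_\sK(\rho')-TU(\sK^c)\int_\sK\bb\,dU\ge-\II_\omega(\nu)-(1+T)\eps.
\]
This proves part (a).

\subsection{Proof of Theorem \ref{T:LDP}(b) and (c)}

We use the following form of the mixture theorem \cite{Ch,Bi}. Suppose that random environments satisfy an LDP with a good rate function. Suppose that the conditional laws live on a fixed compact set and, along every convergent sequence of environments, satisfy an LDP at the same speed with a jointly lower semicontinuous rate function. Then the pair satisfies the LDP, and its rate function is the sum of the two and is good.

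If $N\delta_N\to c<\infty$, Assumption \ref{A:factor} gives an LDP for the environment with speed $N$ and rate $J/c$. So (b) follows from (a).

For (c), note that $\II_\omega$ has a zero by (a). Let $\varphi_1,\varphi_2$ be the time marginals of two zeros, and let $\Delta(t)=|\varphi_1-\varphi_2|([0,t])$. Two laws with hazards $h_1,h_2$ differ on $[0,t]$ by at most $2\int_0^t|h_1-h_2|\,ds$ in total variation. Hence $\Delta(t)\le2\int\bb\,dU\int_0^t\Delta(s)\,ds$, and the zero is unique. At the speed $1/\delta_N=o(N)$, the conditional laws thus satisfy the LDP with rate $0$ at this zero and $\infty$ elsewhere. The mixture theorem gives (c). \qed

\section{Proof of the exact asymptotics}\label{S:exact}

Assumption \ref{A:exact} is now in force. We add a quadratic penalty of finite rank that makes the minimizer unique and nondegenerate. We evaluate the penalized expectation, and then integrate the penalty out. Gaussian smoothing of this kind is familiar from the Curie--Weiss model \cite{EN}.

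\subsection{The variational problem}

For $w\in C_0$ and $\delta\in\R$, define $\omega=(y,\mathsf q)$ by
\begin{equation}\label{E:Lamperti}
\int_0^{y_t}\frac{dx}{\kappa(x)}=\sqrt c\,w_t+\int_0^t\Big(\frac b\kappa-\frac\delta2\kappa'\Big)(y_s)\,ds,\qquad \mathsf q_t=\delta\int_0^t\kappa(y_s)^2ds.
\end{equation}
For $w\in\HH$ and $\delta=0$ the solution is $(\psi,0)$. By It\^o's formula, the choice $(w,c,\delta)=(V/\sqrt N,c_N,c_N/N)$ gives $(Y^N,\langle Y^N\rangle)$.

The linearizations of \eqref{E:Lamperti} and of the Riccati equation are Volterra equations. By the implicit function theorem, $\theta$ and $k$ are therefore analytic in $(w,\sqrt c,\delta)\in C_0\times\R^2$ near $\HH\times\R\times\{0\}$. Here they take values in the continuous $C^1(\KK)$-valued functions of $(s,t)$.

The pair $\zz^N=(\nu^N,V/\sqrt N)$ is exponentially tight. Schilder's theorem and Theorem \ref{T:LDP}(a) give local upper bounds for it. Hence
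\begin{equation}\label{E:UB}
\zz^N\text{ satisfies the large deviations upper bound with good rate function }S.
\end{equation}

Let $G(\nu,w)=\int\log f_p(t;\bar\nu)\,d\nu$, computed in the environment \eqref{E:Lamperti}, with $\delta=0$ unless $\delta$ is displayed. The density in Lemma \ref{L:density} is $e^{NG}$, and
\[
S=\Ent(\nu)+\tfrac12\|w\|_\HH^2-G,\qquad\Ent(\nu)=\int\log\frac{d\nu}{d(U\times m)}\,d\nu.
\]
Write $\zeta=(p,t)$ and
\[
\varkappa(\zeta,\zeta')=\frac{\beta^Ck_p(t',t)}{h_p(t;\bar\nu)}1_{\{t'<t\le T\}},\qquad\gamma(\zeta,\zeta')=\beta^C\theta_p(t',t\wedge T)1_{\{t'<t\}}.
\]
The hazards are bounded above and below, locally uniformly in $w$. If $\nu+\xi$ is a probability measure and $\rr=\int\varkappa(\cdot,\zeta')\,\xi(d\zeta')$, then $h(\cdot;\bar\nu+\bar\xi)=(1+\rr)h(\cdot;\bar\nu)$. Consequently
\begin{equation}\label{E:expand}
G(\nu+\xi,w)=G(\nu,w)+\xi(G_1)+\tfrac12\xi^{\otimes2}(G_2)-\tfrac12\xi(\rr^2)+O\big((\nu+\xi)(|\rr|^3)\big),
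\end{equation}
where
\begin{align*}
G_1(\zeta)&=\log f_p(t;\bar\nu)+\int(\varkappa-\gamma)(\zeta',\zeta)\,\nu(d\zeta'),\\
G_2(\zeta,\zeta')&=(\varkappa-\gamma)(\zeta,\zeta')+(\varkappa-\gamma)(\zeta',\zeta)-\int\varkappa(\zeta'',\zeta)\varkappa(\zeta'',\zeta')\,\nu(d\zeta'').
\end{align*}

Let $\Pi(\nu,w)=\bar\nu(\Pi_0)+\Pi_1w\in\R^d$, where $\Pi_0$ is continuous on $\TT$ with $\Pi_0(\star)=0$, and $\Pi_1$ is a bounded linear map on $C_0$. We allow $d=0$. Put $\tilde G(z)=G(z)-\frac12|\Pi z-x|^2$ and
\begin{equation}\label{E:F}
F(x,\vt)=\min\{S(z)+\tfrac12|\Pi z-x|^2:\ z=(\nu,w),\ \nu(\chi)=\ell\}.
\end{equation}
The minimum is finite and attained. At a minimizer, the second derivative of $\tilde G$ in the direction $(\xi,u)$ has the form
\begin{equation}\label{E:hess}
\xi^{\otimes2}(K)+2\xi(\Lambda u)+\Theta(u,u).
\end{equation}
Here $K(\zeta,\zeta')=G_2(\zeta,\zeta')-\Pi_0(t)\cdot\Pi_0(t')$ is bounded, and continuous off $\{t=t'\le T\}$. The function $K(\zeta,\zeta)$ is continuous. The map $\Lambda$ is bounded from $C_0$ to the Banach algebra $\GG=C(\TT;C^1(\KK))$, and $\Theta$ is a bounded form on $C_0$.

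With $\xi=a\nu$, the form \eqref{E:hess} defines the operator $\BB$ on $\mathbb T$. It is Hilbert--Schmidt because $K$ is bounded and, for independent Brownian motions $V,V'$, both $\BE\|\Lambda V\|_\infty^2$ and $\BE\,\Theta(V,V')^2$ are finite. The second variation is $1-\BB\ge0$, and nondegeneracy is defined as before.

\begin{lemma}\label{L:EL}
\begin{enumerate}
\item[(i)] Every minimizer in \eqref{E:F} has $\nu=e^g(U\times m)$, where $(g,w,\eta)\in\GG\times\HH\times\R$ solves
\begin{equation}\label{E:EL}
g=\log f+\Phi-\log Z,\qquad w=\nabla_w\tilde G,\qquad\nu(\chi)=\ell.
\end{equation}
Here $Z(p)=\int e^\Phi f_p\,dm$, and
$\Phi=\eta\chi+\int(\varkappa-\gamma)(\zeta',\cdot)\,\nu(d\zeta')-(\Pi z-x)\cdot\Pi_0$
depends only on $t$ and vanishes at $\star$.
\item[(ii)] If $(x_j,\vt_j)\to(x,\vt)$, the triples of any corresponding minimizers have a subsequence converging in norm to the triple of a minimizer at $(x,\vt)$.
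\item[(iii)] The linearization of \eqref{E:EL} is Fredholm of index zero, and its kernel is identified with that of $1-\BB$.
\item[(iv)] If the minimizer is unique and nondegenerate, this remains so for nearby data. Then $F$ extends analytically, and $\nabla_xF=x-\Pi z$ and $\partial_\ell F=\eta$. Its derivative in the direction $U'-U$ is $-\int\log Z\,d(U'-U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Compare $\nu$ with $\nu+\eps(\nu'-\nu)$, and use \eqref{E:expand} and the convexity of $\Ent$. This shows that $\nu$ minimizes $\Ent(\nu')-\nu'(G_1-(\Pi z-x)\cdot\Pi_0)$ under the constraints. The unique solution of that problem is the Gibbs measure in \eqref{E:EL}, with $\eta$ determined by $\ell$. The equation for $w$ is the first order condition.

(ii) The minimum is upper semicontinuous in the data. To see this, normalize the kernel $e^{g+\eta_j'\chi}$, with $\eta'_j\to0$ chosen to meet the constraint. By joint lower semicontinuity of entropy, a subsequence of the minimizers converges, weakly in $\nu$ and uniformly in $w$, to a minimizer. Its time marginal has no atoms in $[0,T]$. Hence $\log f$ and $\Phi-\eta\chi$ converge in $\GG$, and the constraint forces $\eta$ to converge. The derivatives of $\tilde G$ in $w$ converge weak-$*$ in $C_0^*$, hence in norm in $\HH$.

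(iii) The linearized equations for $(a,u,\eta')$ are
\[
a=\big(K(a\nu)+\Lambda u+\eta'\chi\big)^\circ,\qquad u=\Lambda^*(a\nu)+\Theta u,\qquad\nu(a\chi)=0,
\]
where $a^\circ=a-\nu_p(a)$. The map $a\mapsto K(a\nu)$ is built from integrals in time, over fixed or variable intervals, against continuous kernels. By the Arzel\`a--Ascoli theorem it is compact from $L^2(\nu)$ to $\GG$. The other terms are compact because the embedding $\HH\subset C_0$ is. So the index is zero.

The three equations say that $(a,u)\in\mathbb T$ and $(a,u)=\BB(a,u)$. Conversely, for such a pair the first equation determines $\eta'$ and a representative of $a$ in $\GG$.

(iv) In \eqref{E:EL} and in the value $\nu(g)+\frac12\|w\|_\HH^2-\tilde G$, the measure $U$ is applied only to elements of $C^1(\KK)$. So both are analytic in $(g,w,\eta,x,\vt)$. Apply the implicit function theorem, together with (ii) and (iii). By stationarity, the derivatives of $F$ are those of $\Ent(\nu)+\frac12\|w\|_\HH^2-\tilde G-\eta(\nu(\chi)-\ell)$ at fixed $(g,w,\eta)$. This gives the three formulas.
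\end{proof}

\begin{lemma}\label{L:reduce}
There are a map $\Pi$ with $d\ge1$ and a finite union $D$ of open balls containing $\Pi\MM$ such that \eqref{E:F} has a unique, nondegenerate minimizer $z(x)$ for all $x\in\bar D$ and all data near $\vt$. For such data, if $z$ is a minimizer without penalty, then the kernel of $\nabla_x^2F$ at $\Pi z$ is isomorphic to the kernel of the second variation of $S$ at $z$.
\end{lemma}

\begin{proof}
When $(\bar\nu,w)$ is fixed, $G$ is affine in $\nu$ and $\Ent$ is strictly convex. So distinct points of $\MM$ have distinct $(\bar\nu,w)$, and every nonzero null vector of the second variation moves $(\bar\nu,w)$.

The null space at $z\in\MM$ has finite dimension. Hence some $\Pi$ makes $z$ nondegenerate in \eqref{E:F} with $x=\Pi z$. By Lemma \ref{L:EL}(ii) and (iii), the same holds for all points of $\MM$ near $z$. Local uniqueness in the implicit function theorem shows that $\Pi$ is injective on these points. Both properties survive when coordinates are added to $\Pi$.

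Since $\MM$ is compact, one $\Pi$ works for a finite cover of $\MM$ by such neighborhoods. The pairs of points that do not lie in a common member of the cover form a compact set, and finitely many further coordinates separate them. Now \eqref{E:F} has a unique, nondegenerate minimizer for each $x\in\Pi\MM$, and Lemma \ref{L:EL}(iv) provides $D$.

Finally, $\nabla_x^2F\,e=e-\Pi\,\partial_ez$. If this vanishes, the penalty drops out of the differentiated equation \eqref{E:EL}, so $\partial_ez$ is a null vector for $S$. Conversely, a null vector $z'$ solves that differentiated equation with $e=\Pi z'$, so $z'=\partial_ez$.
\end{proof}

\begin{lemma}\label{L:eta}
At every point of $\MM$ we have $\Phi(T)=\eta$, and $\eta\ne0$ if $\ell\ne\bar\ell$. If $\ell>\bar\ell$, then $\eta>0$ and $I(\ell')>I(\ell)$ for all $\ell'\in(\ell,1]$.
\end{lemma}

\begin{proof}
Write $\mu^p=\mu^p_{\bar\nu,\psi}$. Since $e^{-\Gamma_p(t)}=\mu^p\{t'>t\}$, the definition of $\Phi$ reads
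\[
\Phi(s)=\eta+\int\frac{U(dp)}{Z(p)}\int_s^T\beta^Ck_p(s,t)\int_{t'>t}\big(e^{\Phi(t)}-e^{\Phi(t')}\big)\mu^p(dt')\,dt,\qquad s\le T.
\]
If $\eta=0$, Gronwall's inequality gives $\Phi=0$. Then $\nu_p=\mu^p$ and $w=\iint\nabla_wf\,dm\,dU=0$. So $S=0$ and $\ell=\bar\ell$.

Let $\ell>\bar\ell$, and minimize $S$ subject to $\nu(\chi)\ge\ell$. A minimizer with $\ell<\nu(\chi)<1$ would have $\eta=0$, which is impossible. If $\nu(\chi)=1$, mixing in $\eps\,U\times\delta_\star$ changes $S$ by $\eps\log\eps+O(\eps)<0$. So every minimizer has $\nu(\chi)=\ell$. Its multiplier is nonnegative, hence positive.
\end{proof}

\subsection{Moment estimates}

We use the local limit theorem \cite[Chapter VII]{Pe}. If $\Sigma$ is a sum of $N$ independent Bernoulli variables with parameters in a compact subset of $(0,1)$, and $s^2$ is its variance, then
\begin{equation}\label{E:LLT}
\sup_j\Big|\sqrt{2\pi}\,s\,\BP\{\Sigma=j\}-e^{-(j-\BE\Sigma)^2/2s^2}\Big|\to0,
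\end{equation}
uniformly in the parameters.

Let the $\tau_n$ be independent under $\BQ$, with densities bounded above and below uniformly in $n$ and $N$. Suppose that $\sum_n\BQ\{\tau_n\le T\}$ is an integer. Let $\xi_n$ be $\delta_{(p_n,\tau_n)}$ minus its mean, and let $\xi=\frac1N\sum\xi_n$. Write $\hat\BE$ and $\|\cdot\|_q$ for expectations and $L^q$ norms under $\BQ(\,\cdot\,|\,\xi(\chi)=0)$.

Without the conditioning, part (i) below is a classical bound for canonical statistics; compare \cite{AG}. Part (ii) will handle the jump of $K$.

\begin{lemma}\label{L:moments}
For $q\ge1$ and large $N$, the following hold.
\begin{enumerate}
\item[(i)] For bounded measurable $K$ of $i$ variables, $\|\xi^{\otimes i}(K)\|_q\le C_i\|K\|_\infty\min(1,q/N)^{i/2}$.
\item[(ii)] Let $K$ be symmetric, with $|K|\le1$ and $\BE_\BQ|K(\zeta,(p_n,\tau_n))|\le\rho<1$ for all $\zeta$ and $n$. Then
\[
\Big\|\frac1N\sum_{n\ne n'}(\xi_n\otimes\xi_{n'})(K)\Big\|_q\le\frac{Cq}{\log(1/\rho)}.
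\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split the names into $i+1$ nearly equal blocks, with $i=2$ in (ii). Each statistic is a sum of boundedly many pieces, and each piece omits a block. By \eqref{E:LLT}, the conditional law of the other blocks has bounded density with respect to their unconditional law. So it suffices to bound each piece under $\BQ$. Take $q$ even and expand the $q$th power. A term has mean zero if some index occurs exactly once.

(i) The number of $j$-tuples in which no index occurs exactly once is $j!$ times the coefficient of $x^j$ in $(e^x-x)^N$. Since $e^x-x\le e^{x^2}$, the choice $x=\sqrt{j/N}$ bounds this number by $e^j(jN)^{j/2}$. Take $j=iq$, and note that each term is at most $(2^iN^{-i}\|K\|_\infty)^q$. The bound with $1$ in place of $q/N$ is trivial.

(ii) A term with $v\le q\wedge N$ distinct indices defines a graph on $v$ vertices with no loops or isolated vertices. A spanning forest has at least $v/2$ edges. Bound the other factors by $4$ and integrate out the leaves one at a time. The term has mean at most $(4/N)^q\rho^{v/2}$ in absolute value. There are at most $\binom Nvv^{2q}\le(eNv)^q$ such terms, and $v^q\rho^{v/2}\le(q/\log(1/\rho))^q$. Sum over $v$.
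\end{proof}

\subsection{The penalized expectation}

At a nondegenerate minimizer $z=(\nu,w)$ of \eqref{E:F}, put $v=\nu((\chi^\circ)^2)$ and
\begin{gather*}
\dg(K)=\int K(\zeta,\zeta)\,d\nu-\iiint K((p,t),(p,t'))\,\nu_p(dt)\,\nu_p(dt')\,U(dp),\\
\mathsf t=\dg(K)-v^{-1}(\chi^\circ\nu)^{\otimes2}(K)+\BE\,\Theta(V,V).
\end{gather*}
Let $\lambda_i<1$ be the eigenvalues of $\BB$, and let $\det_2(1-\BB)=\prod_i(1-\lambda_i)e^{\lambda_i}$. Define
\begin{equation}\label{E:A}
A=\frac{\exp\big(c\,\partial_\delta G(z)+\mathsf t/2\big)}{\sqrt{2\pi v\,\det_2(1-\BB)}}.
\end{equation}
The constant in Theorem \ref{T:exact}(b) is the case $d=0$.

\begin{proposition}\label{P:laplace}
If \eqref{E:F} has a unique, nondegenerate minimizer $z$ at $(x,\vt)$, and $x_N\to x$, then
\[
\BE\big[e^{-N|\Pi\zz^N-x_N|^2/2};\,L^N_T=\ell_N\big]\sim AN^{-1/2}e^{-NF(x_N,\vt_N)}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: change of measure.} By \eqref{E:UB} we may restrict to $\{\zz^N\in\OO\}$, for any neighborhood $\OO$ of $z$. The error is exponentially smaller than $e^{-NF(x_N,\vt_N)}$.

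Let $z_N=(\nu_N,w_N)$ be the minimizer at $(x_N,\vt_N)$, with logarithmic density $g_N\to g$. Under $\BQ$, let the $\tau_n$ be independent with densities $e^{g_N(p_n,\cdot)}$, and let $B=V-\sqrt Nw_N$ be an independent Brownian motion. Then $\zz^N-z_N=(\xi,u)$, with $\xi$ as in Lemma \ref{L:moments} and $u=B/\sqrt N$. The event $\{L^N_T=\ell_N\}$ is $\{\xi(\chi)=0\}$. By \eqref{E:LLT}, its $\BQ$-probability is asymptotic to $(2\pi Nv)^{-1/2}$.

By Lemma \ref{L:density} and the Cameron--Martin formula,
\[
\frac1N\log\frac{d\BP}{d\BQ}=G(\zz^N;c_N/N)-\Ent(\nu_N)-\xi(g_N)-\tfrac12\|w_N\|_\HH^2-\int_0^T\dot w_N\,du.
\]
The measure $\xi$ annihilates functions of $p$. So on $\{\xi(\chi)=0\}$, equation \eqref{E:EL} gives $\xi(g_N)+\int\dot w_N\,du=\tilde G'(z_N)(\xi,u)$ almost surely. The restricted expectation is thus asymptotic to
\begin{equation}\label{E:tilt}
(2\pi Nv)^{-1/2}e^{-NF(x_N,\vt_N)}\,\hat\BE\big[e^{C_N+Q_N/2+NR_N};\,\zz^N\in\OO\big].
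\end{equation}
Here $C_N=N(G(\zz^N;c_N/N)-G(\zz^N))$, the variable $Q_N$ is $N$ times \eqref{E:hess} computed at $z_N$, and $R_N$ is the remainder in the second order expansion of $\tilde G$ at $z_N$.

By Lemma \ref{L:moments}, $\zz^N\to z$ in conditional probability. For small $\OO$, the variable $C_N$ is bounded and tends to $c\,\partial_\delta G(z)$.

\emph{Step 2: the remainder.} Apply \eqref{E:expand} at $(\nu_N,w_N+u)$, and then expand $G$, $G_1$ and $G_2$ in $u$. On $\OO$ this gives
\[
|R_N|\le C\|u\|_\infty^3+|\xi(a_u)|+|\xi^{\otimes2}(K_u)|+|\xi(\rr^2)|+C\big(\nu_N(\rr^4)+\xi(\rr^4)\big)^{3/4}.
\]
The functions $a_u$ and $K_u$ do not depend on $\xi$, and satisfy $\|a_u\|_\infty\le C\|u\|_\infty^2$ and $\|K_u\|_\infty\le C\|u\|_\infty$. The quantities $\xi(\rr^2)$, $\nu_N(\rr^4)$ and $\xi(\rr^4)$ are integrals of bounded kernels against $\xi^{\otimes3}$, $\xi^{\otimes4}$ and $\xi^{\otimes5}$.

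Condition on $B$ and use Lemma \ref{L:moments}(i). We get $\|R_N1_\OO\|_q\le C(q/N)^{3/2}$. So $NR_N1_\OO\to0$ in probability, and $|R_N|1_\OO>y$ has probability at most $Ce^{-Ny^{2/3}/C}$.

Since $\bar\nu$ has no atoms in $[0,T]$, both $\|\rr\|_\infty$ and $\|u\|_\infty$ are small when $\OO$ is small and $N$ is large. We can therefore arrange that $|R_N|\le\eps$ on $\OO$. Then $N|R_N|1_\OO>y$ has probability at most $Ce^{-y/(C\eps^{1/3})}$. So any given exponential moment of $N|R_N|1_\OO$ is bounded, once $\OO$ is small enough.

\emph{Step 3: the quadratic term.} Cut off $K$ near $\{t=t'\le T\}$ and apply the Stone--Weierstrass theorem. This gives uniformly bounded symmetric kernels $K^j$, each a finite sum of products of continuous functions, such that
\[
\sup_{\zeta,p'}\int|K-K^j|(\zeta,(p',t'))\,m(dt')\to0.
\]
Let $B^j$ be the dyadic polygonal approximations of $B$, and put
\[
Q^j_N=N\xi^{\otimes2}(K^j)+2\sqrt N\xi(\Lambda B^j)+\Theta(B^j,B^j),\qquad D^j_N=\frac1N\sum_n\xi_n^{\otimes2}(K-K^j).
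\]
The variables $D^j_N$ are bounded. By Hoeffding's inequality they tend to $\dg(K-K^j)$ in conditional probability.

The coefficients of \eqref{E:hess} at $z_N$ converge in norm to those at $z$. Also, $\|B-B^j\|_\infty$ has $L^q$ norm $o(1)\sqrt q$ as $j\to\infty$. So Lemma \ref{L:moments} gives $\eps_j\to0$ such that, for large $N$,
\begin{equation}\label{E:error}
\|Q_N-Q^j_N-D^j_N\|_q\le\eps_jq\qquad\text{for all }q\ge1.
\end{equation}

Now $Q^j_N$ is a fixed quadratic form in a vector $X_N$. This vector consists of finitely many values of $B$ and finitely many variables $\sqrt N\xi(a_i)$, with $a_i$ continuous. On $\{\xi(\chi)=0\}$ we may replace each $a_i$ by its projection $a_i^\circ-v^{-1}\nu(a_i\chi^\circ)\chi^\circ$. Let $\Xi$ be the limiting covariance of $X_N$ under $\BQ$ after this replacement.

The quantity $\hat\BE e^{s\cdot X_N}$ is $\BE_\BQ e^{s\cdot X_N}$ times the ratio of the probabilities of $\{\xi(\chi)=0\}$ under the tilted and the original product measures. For fixed $s$ the tilt moves the mean number of defaults by $o(\sqrt N)$, because $\nu(a_i\chi^\circ)=0$. So the ratio tends to $1$ by \eqref{E:LLT}. It is also bounded for $|s|\le\sqrt N$.

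Expand $\log\BE_\BQ e^{s\cdot X_N}$ to second order. We find that $X_N$ is conditionally asymptotically normal with covariance $\Xi$. We also find that for each $\eps>0$ there is $\eps'>0$ such that, for large $N$,
\begin{equation}\label{E:mgf}
\hat\BE e^{s\cdot X_N}\le Ce^{s\cdot(\Xi+\eps)s/2}\qquad\text{for }|s|\le\eps'\sqrt N.
\end{equation}

Let $\BB_j$ be the finite rank operator on $\mathbb T$ that corresponds to $Q^j_N$. Then $\BB_j\to\BB$ in Hilbert--Schmidt norm, and
\[
\operatorname{tr}\BB_j=\dg(K^j)-v^{-1}(\chi^\circ\nu)^{\otimes2}(K^j)+\BE\,\Theta(B^j,B^j).
\]
Let $N\to\infty$ and then $j\to\infty$, using \eqref{E:error}. It follows that $Q_N$ converges in law to $\mathsf t+\sum_i\lambda_i(\mathsf n_i^2-1)$, where the $\mathsf n_i$ are independent standard normal variables.

\emph{Step 4: uniform integrability.} Fix $\lambda_*\in(0,1)$ larger than the top of the spectrum of $\BB$, and fix $\lambda'\in(\lambda_*,1)$. For large $j$ and small $\eps$ we have $Q^j_N\le\lambda_*|X_N'|^2$, where $X_N'=(\Xi+\eps)^{-1/2}X_N$.

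Apply \eqref{E:mgf} and Chebyshev's inequality to a finite net of directions. This shows that $|X_N'|>y$ has probability at most $Ce^{-\lambda'y^2/2}$, for $y$ up to a small multiple of $\sqrt N$. If $\OO$ is small, $|X_N'|$ stays in that range on $\OO$. So $e^{Q^j_N/2}1_\OO$ is bounded in $L^q$ for a fixed $q\in(1,\lambda'/\lambda_*)$, which does not depend on $j$.

Choose first $j$ large and then $\OO$ small. By H\"older's inequality, \eqref{E:error} and Step 2, the integrand in \eqref{E:tilt} is bounded in $L^{q'}$ for some $q'>1$. Its expectation therefore tends to $e^{c\,\partial_\delta G(z)+\mathsf t/2}\det_2(1-\BB)^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:exact}(a)--(c)}

Take $\Pi$ and $D$ from Lemma \ref{L:reduce}. By Lemma \ref{L:EL}(ii), $\min_DF(\cdot,\vt_N)=I(\vt_N)$ for large $N$. We start from the identity
\[
\BP\{L^N_T=\ell_N\}=\Big(\frac N{2\pi}\Big)^{d/2}\int_{\R^d}\BE\big[e^{-N|\Pi\zz^N-x|^2/2};\,L^N_T=\ell_N\big]\,dx.
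\]
The region $x\notin D$ contributes at most $e^{-N(I(\vt)+\eps)}$ for some $\eps>0$. This follows from \eqref{E:UB} when $\zz^N$ is away from $\MM$, and from \eqref{E:UB} and the Gaussian tail when $\zz^N$ is near $\MM$.

Proposition \ref{P:laplace} holds along every convergent sequence in $\bar D$. So it holds uniformly on $\bar D$, and $A$ is continuous. This proves \eqref{E:main}.

Let $\ell>\bar\ell$. By Lemma \ref{L:eta} we may shrink $D$ so that $\partial_\ell F$ is bounded below by a positive constant near $\bar D\times\{\vt\}$. Sum the probabilities of the levels $\ell_N+i/N$ over $i\ge0$. By Lemma \ref{L:eta} and \eqref{E:UB}, the terms with $i>\eps N$ are negligible.

Formula \eqref{E:main} holds for every sequence of levels tending to $\ell$. Hence, for small $\eps$ and large $N$, it is accurate within a factor $2$ for all $i\le\eps N$. These terms are thus dominated by a geometric series. For fixed $i$, the integrand acquires the factor $e^{-i\partial_\ell F(x,\vt)+o(1)}$. Dominated convergence completes (a). The same argument with $d=0$ proves (b).

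For (c) we use a consequence of resolution of singularities; see \cite[Chapter 7]{AGV} or \cite[Proposition 2.5 and Theorem 2.10]{Lin}. Let $\phi\ge0$ be analytic near $\bar D$. Suppose that it vanishes somewhere in $D$, but on no open set. Then there are a rational $\lambda>0$ and an integer $\mathsf m\ge0$ such that
\[
\int_Da\,e^{-N\phi}dx\sim C(a)N^{-\lambda}(\log N)^{\mathsf m},\qquad C(a)>0,
\]
for every smooth positive $a$. By approximation from above and below, this extends to continuous positive $a$.

Take $\phi=F(\cdot,\vt)-I(\vt)$, whose zero set is $\Pi\MM$. The function $N(F(\cdot,\vt_N)-F(\cdot,\vt))$ is bounded if $N(\vt_N-\vt)$ is bounded, and converges uniformly if $N(\vt_N-\vt)$ converges. This gives the asymptotics in (c), with $r=d/2-\lambda$.

If all minimizers are nondegenerate, then so are the zeros of $\phi$ by Lemma \ref{L:reduce}, and $r=\mathsf m=0$. Otherwise choose coordinates centered at a degenerate zero, with $x_1$ along the kernel of the Hessian. Since $\phi\ge0$, there is no $x_1^3$ term, and locally $\phi\le C(x_1^4+x_2^2+\dots+x_d^2)$. Hence $r\ge1/4$. \qed

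\subsection{Proof of Theorem \ref{T:exact}(d)}

Openness is Lemma \ref{L:EL}(iv) with $d=0$.

If $\ell=\bar\ell$, the minimizer is the unique zero of $S$. The second variation there is $\|a-f'/f\|_{L^2(\nu)}^2+\|u\|_\HH^2$, where $f'$ is the derivative of $f$ in the direction $(a\nu,u)$. If it vanishes, then $u=0$, and $\bar a=\int af\,dU=\int f'\,dU$ satisfies $|\bar a(t)|\le C\int_0^t|\bar a|\,ds$. So $\bar a=0$, whence $f'=0$ and $a=0$. Thus $\vt$ is regular.

To prove density we may now assume $\ell\ne\bar\ell$. The key point is that the derivative of $F$ in $U$ identifies the minimizer.

\begin{lemma}\label{L:identify}
For two distinct points of $\MM$, the difference of the functions $\log Z$ is not constant on $\KK$. If $z\in\MM$ and $e\ne0$ lies in the kernel of $\nabla_x^2F$ at $\Pi z$, then $\partial_e\log Z$ is not constant on $\KK$.
\end{lemma}

\begin{proof}
The function $Z(p)=1+\int_0^T(e^\Phi-1)f_p\,dt$ is real analytic on all of $\R^6$, and $Z(0)=1$. So its values on $\KK$, known up to a constant factor, determine it everywhere. We show that it determines $(\Phi,\bar\nu,\psi)$.

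Take $\sigma=0$ and $\bar\lambda=\lambda_\circ=\lambda$. Then
\[
dh=-\alpha(h-\lambda)\,dt+\beta^Cd\bar\nu+\beta^Sh\,d\psi.
\]
At $\beta^C=\beta^S=0$ we have $Z=1+\lambda\int_0^T(e^\Phi-1)e^{-\lambda t}dt$, and this determines $\Phi$. At the same point,
\[
\partial_{\beta^C}Z=\int_0^T(e^\Phi-1)\,d\big(e^{-\lambda t}R(t)\big),\qquad R(t)=\int_0^te^{-\alpha(t-s)}\bar\nu[0,s]\,ds.
\]
Multiply by $e^{\lambda T}$ and let $\lambda\to-\infty$. The limit is $(e^\eta-1)R(T)$, and $\eta\ne0$ by Lemma \ref{L:eta}. Knowing $R(T)$ for all $\alpha$ determines $\bar\nu$. In the same way $\lambda^{-1}\partial_{\beta^S}Z$ determines $\psi$.

If $c>0$, then $\psi$ determines $w$. If $c=0$, then $w=0$ on $\MM$. Since $(\bar\nu,w)$ determines the minimizer, the first claim follows.

Suppose that $\partial_e\log Z$ is constant on $\KK$. By analyticity and $Z(0)=1$, we get $\partial_eZ\equiv0$. Differentiating the same formulas gives first $\partial_e\Phi=0$, and then $\partial_e\bar\nu=0$ and $\partial_e\psi=0$. If $c>0$, it follows that $\partial_ew=0$. If $c=0$, then \eqref{E:EL} gives $w=\Pi_1^*\nabla_xF$, and again $\partial_ew=0$. Hence $e=\Pi\,\partial_ez=0$, a contradiction.
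\end{proof}

For types $p^1,\dots,p^j\in\KK$ and $s\in\R^j$, let $U_s=U+\sum_is_i(\delta_{p^i}-U)$. At $s=0$ we have $\partial_{s_i}F=\int\log Z\,dU-\log Z(p^i)$. By Lemma \ref{L:identify} and compactness, we can choose finitely many types so that $(x,s)\mapsto\nabla_xF(x,\ell,\sqrt c,U_s)$ is a submersion near $\Pi\MM\times\{0\}$.

By Sard's theorem, for almost every small $s$ with positive entries, all critical points of $F$ near $\Pi\MM$ are nondegenerate. By Lemma \ref{L:reduce}, the pool $U_s$ then has finitely many minimizers, all nondegenerate.

Each of these continues to a smooth branch of solutions of \eqref{E:EL}. For nearby pools, $I$ is the smallest of the values along these branches. By Lemma \ref{L:identify}, applied to $U_s$, there is a probability measure $U'$ on $\KK$ such that these values have distinct derivatives in the direction $U'-U_s$. A small step in that direction leaves exactly one minimizer, which is nondegenerate. \qed

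\section{Conclusion}\label{S:conclusion}

The rate function of \cite{SS} governs pools whose contagion sensitivities have tail $o(x^{-1/2})$, and it can be wrong when the tail is $x^{-1/2}$. Under Assumption \ref{A:exact}, the probability of a large loss is determined up to a factor $1+o(1)$ at every level. The Bahadur--Rao prefactor holds for a generic pool. When a most likely path is degenerate, the probability exceeds that order by a factor of order at least $N^{1/4}$.

Some cases remain open. We have not obtained exact asymptotics for unbounded types, for vanishing initial intensities, for a factor whose volatility vanishes, or for $N\delta_N\to\infty$. We also do not know whether the first moment condition in Theorem \ref{T:LDP}(c) can be dropped. It is used only for uniqueness of the limit equation.

\begin{thebibliography}{99}
\bibitem{AG} M. A. Arcones and E. Gin\'e, Limit theorems for $U$-processes, Ann. Probab. 21 (1993).
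\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.
\bibitem{BR} R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, Ann. Math. Statist. 31 (1960).
\bibitem{BB} G. Ben Arous and M. Brunaud, M\'ethode de Laplace: \'etude variationnelle des fluctuations de diffusions de type ``champ moyen'', Stochastics Stochastics Rep. 31 (1990).
\bibitem{Bi} J. D. Biggins, Large deviations for mixtures, Electron. Commun. Probab. 9 (2004).
\bibitem{Bo} E. Bolthausen, Laplace approximations for sums of independent random vectors, Parts I and II, Probab. Theory Related Fields 72 (1986) and 76 (1987).
\bibitem{BC} A. Budhiraja and M. Conroy, Empirical measure and small noise asymptotics under large deviation scaling for interacting diffusions, arXiv:1907.07276.
\bibitem{Ch} N. R. Chaganty, Large deviations for joint distributions and statistical applications, Sankhy\=a A 59 (1997).
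\bibitem{DT} P. Dai Pra and M. Tolotti, Heterogeneous credit portfolios and the dynamics of the aggregate losses, Stochastic Process. Appl. 119 (2009).
\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, Stochastics 20 (1987).
\bibitem{DDD} A. Dembo, J.-D. Deuschel and D. Duffie, Large portfolio losses, Finance Stoch. 8 (2004).
\bibitem{DVC} F. Deng, A. N. Vidyashankar and J. F. Collamore, Sharp large deviations and Gibbs conditioning for threshold models in portfolio credit risk, arXiv:2509.19151.
\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.
\bibitem{EN} R. S. Ellis and C. M. Newman, Limit theorems for sums of dependent random variables occurring in statistical mechanics, Z. Wahrsch. Verw. Gebiete 44 (1978).
\bibitem{GSS} K. Giesecke, K. Spiliopoulos and R. B. Sowers, Default clustering in large portfolios: typical events, Ann. Appl. Probab. 23 (2013).
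\bibitem{KS} S. Kusuoka and D. W. Stroock, Precise asymptotics of certain Wiener functionals, J. Funct. Anal. 99 (1991).
\bibitem{Lin} S. Lin, Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals, arXiv:1003.5338.
\bibitem{Pe} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
\bibitem{Se} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, J. Appl. Probab. 20 (1983).
\bibitem{SSG} K. Spiliopoulos, J. A. Sirignano and K. Giesecke, Fluctuation analysis for the loss from default, Stochastic Process. Appl. 124 (2014).
\bibitem{SS} K. Spiliopoulos and R. B. Sowers, Default clustering in large pools: large deviations, SIAM J. Financial Math. 6 (2015); arXiv:1311.0498.
\end{thebibliography}

\end{document}
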